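\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\title[Real conics with tangency conditions]
{Real conics in projective spaces: the case of tangency conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\val}{\operatorname{val}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We answer Fulton's reality question for two families of tangency problems on conics in $\PP^n$, for every $n$.
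The conics tangent to $n+1$ hyperplanes and to $2n-2$ hypersurfaces of any prescribed degrees can all be real, and any of these hypersurfaces may be replaced with a linear subspace of codimension two to be met.
The conics tangent to two hyperplanes and meeting $3n-3$ subspaces of codimension two can all be real as well.
Together with the incidence case, due to Brugall\'e and Puignau, this shows that $2n+1$ of the $3n$ characteristic numbers of conics in $\PP^n$ are attained over $\RR$.
\end{abstract}

\maketitle

\section*{Introduction}

Five general plane conics are touched by $3264$ conics, as Chasles found in 1864.
Fulton~\cite[p.\,55]{fulton} asked how many solutions of this problem, and of enumerative problems in general, can be real when the given figures are real.
A problem is called \emph{fully real} if all of its solutions can be.
Chasles' problem is fully real: this was shown by Fulton (unpublished) and by Ronga, Tognoli and Vust~\cite{RTV}; see also~\cite{sottile:var}.

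In higher dimension, the known results mostly concern linear subspaces.
They include the Schubert calculus on Grassmannians~\cite{sottile:special,vakil:schubert} and the flats tangent to quadrics~\cite{ST}.
For conics in $\PP^n$, Brugall\'e and Puignau~\cite{BP} proved by tropical methods that every problem of \emph{incidence} with linear subspaces is fully real.
Tangency conditions bring a new difficulty, since their degenerations produce double solutions, which may split into conjugate pairs.
For quadric surfaces in $\PP^3$ tangent to points, lines and planes, Brysiewicz, Fevola and Sturmfels~\cite{BFS} obtained full reality of $46$ of Schubert's $55$ problems by certified computation.

In this paper, we deal with tangency conditions on conics in a projective space of any dimension.
For $0\le b\le 3n-1$, let $N_n(b)$ be the number of smooth conics in $\PP^n$ which are tangent to $b$ general hyperplanes and meet $3n-1-b$ general subspaces of codimension two.
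These are the classical \emph{characteristic numbers} of conics.
The case $b=0$ is covered by~\cite{BP}; we know of no earlier result valid for all $n$ with $b>0$.
We prove full reality for $b=2$ and for all $b\ge n+1$.
In the latter range we also allow tangency to hypersurfaces of arbitrary degrees.
For $n\ge3$, we do not settle the remaining values $b=1$ and $3\le b\le n$.

In Section~\ref{sec:simplex}, we consider the conics tangent to the $n+1$ faces of a simplex.
We show that any problem imposing $2n-2$ further conditions on them, each being tangency to a hypersurface or incidence with a subspace of codimension two, is fully real (Theorem~\ref{thm:simplex}).
For hypersurfaces of degrees $d_1,\dots,d_{2n-2}$, this yields
$$
\frac{2^{n-2}}{n}\binom{2n-2}{n-1}\prod_{i=1}^{2n-2}d_i(2d_i-1)
$$
real conics.
The proof combines the classical substitution $x_j=y_j^2$ with an induction over Schubert cells in the manner of Sottile~\cite{sottile:special,sottile:flag}.
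The main point is a choice of signs which suits all cells of a given dimension at once (Lemma~\ref{lem:plane}).

Next, in Section~\ref{sec:rigid}, we give a criterion for a stable map over a field of Puiseux series to be real (Lemma~\ref{lem:lift}) and apply it to curves of bidegree $(1,2)$ in $\PP^1\times\PP^r$.
It is an algebraic form of the floor decomposition of Brugall\'e and Mikhalkin~\cite{BM}, on which \cite{BP} is based, and is related to the degenerations in~\cite{vakil:curves}.

In Section~\ref{sec:two}, we treat two tangent hyperplanes (Theorem~\ref{thm:two}).
The two points of tangency provide a parametrization of the conic, and we find a degeneration which retains this parametrization and has no double solutions.

Section~\ref{sec:examples} contains some examples.

\section{Notation and basic material}\label{sec:basic}

Throughout, $n\ge2$ and $m=n+1$.
The smooth conics in $\PP^n$ form an irreducible variety of dimension $3n-1$, homogeneous under $PGL_m$.

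A \emph{figure} $X\subset\PP^n$ is either a linear subspace of codimension two, given by two linear forms, or a hypersurface, given by a form of degree $d\ge1$.
The \emph{type} of $X$ records which case occurs and, in the second case, the degree.
We say that a map $f:\PP^1\to\PP^n$ \emph{touches $X$ at} $p\in\PP^1$ if, respectively, $f(p)\in X$ or the pullback of the equation of $X$ vanishes to order at least two at $p$.
Either condition amounts to two equations on $(f,p)$.
We put
$$
\delta(X)=4\quad\text{for a subspace},\qquad
\delta(X)=2d(2d-1)\quad\text{for a hypersurface of degree }d.
$$

Forms of degree $d$ restrict onto all binary forms of degree $2d$ on a smooth conic.
Hence the hypersurfaces touched by this conic have codimension one among all hypersurfaces of degree $d$, and those touched at more than one point have codimension at least two.
The same holds for subspaces.
By a dimension count, $3n-1$ general figures of given types are thus touched by a finite number of smooth conics, and each of these conics touches each figure at a single point.

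Here \emph{general} refers to a dense Zariski open set of configurations, defined over $\QQ$ and stable under $PGL_m$, over which the solutions form a finite \'etale covering.
The problem is \emph{fully real} if all solutions are real for some general real configuration.
This then holds for all nearby real configurations.
By the Tarski--Seidenberg principle~\cite[Ch.\,5]{BCR}, it suffices to find such a configuration over some real closed field.

A solution of a system with as many equations as unknowns is \emph{nondegenerate} if the Jacobian does not vanish at it.

\section{Conics inscribed in a simplex}\label{sec:simplex}

Let $\Gr$ be the Grassmannian of lines in $\PP^n$.
It has dimension $2n-2$ and degree $c_n=\frac1n\binom{2n-2}{n-1}$.

\begin{theorem}\label{thm:simplex}
The number of smooth conics in $\PP^n$ which are tangent to $n+1$ general hyperplanes and touch $2n-2$ general figures $X_i$ of any prescribed types is
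$$
2^{-n}c_n\prod_i\delta(X_i),
$$
and this problem is fully real.
\end{theorem}

Taking hyperplanes and subspaces for the $X_i$, we get the following.

\begin{corollary}\label{cor:many}
For $n+1\le b\le3n-1$, all $N_n(b)=2^{4n-3-b}c_n$ conics can be real.
\end{corollary}

The proof of Theorem~\ref{thm:simplex} is given at the end of this section.

\subsection{Square roots}

We take the coordinate hyperplanes for the $n+1$ given ones.
A conic tangent to all of them has a parametrization $(y_1^2:\dots:y_m^2)$ with linear binary forms $y_j$.
It is thus the image of a line under the map
$$
\pi:\PP^n\longrightarrow\PP^n,\qquad(y_1:\dots:y_m)\longmapsto(y_1^2:\dots:y_m^2).
$$
Let $\Gr^\circ\subset\Gr$ be the set of lines on which no two of the $y_j$ are linearly dependent.
For $\ell\in\Gr^\circ$, the map $\pi|_\ell$ is an isomorphism onto a smooth conic.
The lines with the same image are obtained from $\ell$ by changing signs of coordinates.
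There are $2^n$ of them, since $m\ge3$ and all Pl\"ucker coordinates of $\ell$ are nonzero.

\begin{proposition}\label{prop:bound}
For $2n-2$ general figures $X_i$, the lines $\ell$ such that $\pi|_\ell$ touches every $X_i$ lie in $\Gr^\circ$, and there are at most $c_n\prod_i\delta(X_i)$ of them.
\end{proposition}

\begin{proof}
The map $\pi|_\ell$ touches $X$ if and only if the resultant of two binary quadratic forms, or the discriminant of a binary form of degree $2d$, vanishes.
This defines a section of $\OO_{\Gr}(\delta(X))$.
For any given $\ell$, the map $\pi|_\ell$ is not constant, so it does not touch a general $X$, by Bertini's theorem.
Therefore general figures cut both $\Gr$ and $\Gr\setminus\Gr^\circ$ properly.
We conclude by B\'ezout's theorem.
\end{proof}

\subsection{A configuration in the plane}

Fix an integer $e$ with $3\le e\le2n$.
For all $1\le j<k\le m$ with $j+k=e$, we call the following ordered triples \emph{admissible} for $e$:
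$$
(j,k,k+1)\quad\text{if }k<m,\qquad\text{and}\qquad(k,j,j+1)\quad\text{if }j+1<k.
$$
Note that a figure in $\PP^2$ is a point or a curve.

\begin{lemma}\label{lem:plane}
There exist a real figure $\Gamma\subset\PP^2$ of any prescribed type and vectors $A_1,\dots,A_m$ spanning $\RR^3$ with the following property.
For every admissible triple $(a,b,b+1)$, the two equations on $(s,\zeta)$ expressing that the curve
\begin{equation}\label{eqn:model}
s\longmapsto s^2A_a+\zeta^2A_b+A_{b+1}
\end{equation}
touches $\Gamma$ at $s$ have $\delta(\Gamma)$ nondegenerate real solutions with $\zeta\ne0$.
\end{lemma}

\begin{proof}
Let $h=\lfloor e/2\rfloor$ and let $\eta>0$.
Put $A_l=(v_l,1)$, where $v_l\in\RR^2$ is given by
$$
v_l=(-1)^l\,(1,\;\eta l)\quad\text{for }l\le h,\qquad
v_l=(-1)^{e-l}\bigl(1,\;\eta(2m+1-l)\bigr)\quad\text{for }l>h.
$$
The slopes of these vectors increase in the order $1,2,\dots,h,m,m-1,\dots,h+1$.

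Let $j<k$ and $j+k=e$.
Then $j\le h<k$, and $j+1\le h$ whenever $j+1<k$.
Listed by increasing slope, the vectors of an admissible triple are therefore $v_j,v_{k+1},v_k$ or $v_j,v_{j+1},v_k$.
In both cases their first coordinates are $(-1)^j,(-1)^{j+1},(-1)^j$.
Hence the origin lies in the interior of the triangle $\Delta$ with vertices $v_a,v_b,v_{b+1}$.

If $\Gamma$ is to be a point, we take the origin.
The equation $s^2v_a+\zeta^2v_b+v_{b+1}=0$ determines positive values of $s^2$ and $\zeta^2$, and we get four nondegenerate real solutions.

Now let $\Gamma$ have to be a curve of degree $d$.
Take $d$ general real affine lines $l_i=0$, in particular neither horizontal nor parallel to each other, and let $\Gamma_0$ be the curve
$$
\prod_il_i+\varepsilon\sum_{i<i'}\pm\prod_{i''\ne i,i'}l_{i''}=0,\qquad0<\varepsilon\ll1.
$$
Each sign controls the smoothing of one node, and one of the two smoothings creates two real points with horizontal tangent.
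With this choice of signs, $\Gamma_0$ is a smooth curve having $d(d-1)$ real points with horizontal tangent.
It meets the corresponding polar curve transversally at these points, by B\'ezout's theorem.
Consequently, the polar of any real point close to the horizontal point at infinity also meets $\Gamma_0$ in $d(d-1)$ real points, which stay in a bounded set.

Let $\Gamma$ be the image of $\Gamma_0$ under the homothety of ratio $\rho$ centered at the origin.
We choose first $\eta$ and then $\rho>0$ small enough.
The following then holds for every admissible triple.
\begin{enumerate}
\item
The polar of $v_a$ meets $\Gamma$ transversally in $d(d-1)$ real points, all interior to $\Delta$.
Indeed, $v_a/\rho$ is close to the horizontal point at infinity, and these points tend to the origin with $\rho$.
\item
The open segment from $v_b$ to $v_{b+1}$ meets $\Gamma$ transversally in $d$ points.
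Indeed, this segment misses the origin, and $\Gamma$ tends to $d$ distinct non-horizontal lines through the origin, each separating $v_b$ from $v_{b+1}$.
\end{enumerate}

Let $P(S,Z)$ be the value of the equation of $\Gamma$ at $SA_a+ZA_b+A_{b+1}$.
The interior of $\Delta$ is the quadrant $S,Z>0$, the polar of $v_a$ is given by $P_S=0$, and our equations read
$$
P(s^2,\zeta^2)=0,\qquad s\,P_S(s^2,\zeta^2)=0.
$$
By (1), they have $4d(d-1)$ nondegenerate real solutions with $s\zeta\ne0$.
By (2), they have $2d$ real solutions with $s=0$ and $\zeta\ne0$.
At the latter, the Jacobian is $-2\zeta P_SP_Z$, where $P_Z\ne0$ by (2) and $P_S\ne0$ by (1).
The total is $2d(2d-1)$.
\end{proof}

\subsection{Induction over Schubert cells}

For $1\le j<k\le m$, let $\Omega_{jk}\subset\Gr$ be the Schubert cell of lines on which $y_j$ is the first nonzero coordinate and $y_k$ is the first coordinate independent of $y_j$.
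It is an affine space of dimension $2n+1-j-k$.
Let $c_{jk}$ be the degree of its closure.
Then $c_{12}=c_n$, $c_{n,n+1}=1$, and Pieri's formula gives
\begin{equation}\label{eqn:pieri}
c_{jk}=c_{j,k+1}+c_{j+1,k}\qquad(j+k\le2n),
\end{equation}
where the terms which do not correspond to a cell are omitted.

We number the figures as $X_3,\dots,X_{2n}$.
A \emph{marked solution on $\Omega_{jk}$} consists of a line $\ell\in\Omega_{jk}$ and points $p_e\in\ell$ ($j+k\le e\le2n$) such that $\pi|_\ell$ touches $X_e$ at $p_e$.
This is a system with as many equations as unknowns.

\begin{proposition}\label{prop:cells}
There exist real figures $X_3,\dots,X_{2n}$ of any prescribed types such that every cell $\Omega_{jk}$ carries at least $c_{jk}\prod_{e\ge j+k}\delta(X_e)$ nondegenerate real marked solutions.
\end{proposition}

\begin{proof}
We argue by descending induction on $e=j+k$, the case $e=2n+1$ being trivial.
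Suppose $X_{e+1},\dots,X_{2n}$ have been chosen.
Take $\Gamma$ of the required type and $A_1,\dots,A_m$ from Lemma~\ref{lem:plane}.
For $t>0$, let $X_e(t)$ be the figure whose equations are the pullbacks of those of $\Gamma$ under the linear map $x\mapsto\sum_lt^{2l}x_lA_l$.
Then $\pi|_\ell$ touches $X_e(t)$ where the curve
\begin{equation}\label{eqn:curve}
\sum_lY_l^2A_l,\qquad Y_l=t^ly_l,
\end{equation}
satisfies the two equations for touching $\Gamma$.
Fix $j<k$ with $j+k=e$.
We construct solutions on $\Omega_{jk}$ near each of the cells $\Omega'$ occurring in~\eqref{eqn:pieri}.

\subsubsection*{The cell $\Omega'=\Omega_{j,k+1}$}
Consider the lines parametrized by $(u:v)$ as follows: $y_l=0$ for $l<j$, and
$$
y_j=u,\quad y_l=\alpha_lu\ \ (j<l<k),\quad y_k=\alpha_ku+zv,\quad y_{k+1}=v,\quad y_l=\alpha_lu+\beta_lv\ \ (l>k+1).
$$
In the affine space with coordinates $(\alpha,\beta,z)$, the hyperplane $z=0$ is $\Omega'$ and its complement is open in $\Omega_{jk}$.
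Substitute $z=t\zeta$, $u=t^{-j}s$ and $v=t^{-k-1}$.
All $Y_l$ become polynomials in $t,\alpha,\beta,\zeta,s$.
At $t=0$ we have $Y_j=s$, $Y_k=\zeta$, $Y_{k+1}=1$, and the other $Y_l$ vanish.

\subsubsection*{The cell $\Omega'=\Omega_{j+1,k}$}
Here we take $y_l=0$ for $l<j$, and
$$
y_j=zu,\quad y_{j+1}=u,\quad y_l=\alpha_lu\ \ (j+1<l<k),\quad y_k=v,\quad y_l=\alpha_lu+\beta_lv\ \ (l>k).
$$
Again $z=0$ is $\Omega'$ and $z\ne0$ is open in $\Omega_{jk}$.
Substitute $z=t\zeta$, $u=t^{-j-1}$ and $v=t^{-k}s$.
The $Y_l$ are polynomials, and at $t=0$ we have $Y_k=s$, $Y_j=\zeta$, $Y_{j+1}=1$, the others being zero.

\medskip
In both cases, the system for marked solutions extends to $t=0$, where it splits into two independent systems.
The first one, in $\alpha,\beta,p_{e+1},\dots,p_{2n}$, defines the marked solutions on $\Omega'$.
The second one, in $(s,\zeta)$, is that of Lemma~\ref{lem:plane}, because \eqref{eqn:curve} specializes to \eqref{eqn:model} for an admissible triple.

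By the implicit function theorem, each pair of nondegenerate real solutions provided by the induction hypothesis and by Lemma~\ref{lem:plane} deforms to a nondegenerate real solution for small $t>0$.
It lies on $\Omega_{jk}$ since $\zeta\ne0$.
Different pairs on the same $\Omega'$ give different marked solutions, as our substitutions are invertible for $t>0$.
Pairs on different cells $\Omega'$ give lines with different limits.
By~\eqref{eqn:pieri}, we obtain the required number.
It remains to put $X_e=X_e(t)$ with $t$ small enough for all $(j,k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Proposition~\ref{prop:cells} gives $c_n\prod\delta(X_e)$ nondegenerate real marked solutions on the open cell $\Omega_{12}$.
They persist when the $X_e$ are replaced with nearby general real figures.
The lines then lie in $\Gr^\circ$ by Proposition~\ref{prop:bound}, and each of them determines its marked points, by Section~\ref{sec:basic}.
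Thus the bound of Proposition~\ref{prop:bound} is attained by real lines.
Their images are all the conics in question, each obtained $2^n$ times.
\end{proof}

\section{Rigid stable maps}\label{sec:rigid}

In this section, $R$ is a real closed field and $k=R(\sqrt{-1})$.
We write $k\{\!\{t\}\!\}$ for the field of Puiseux series, with valuation $\val$; it is the algebraic closure of the real closed field $R\{\!\{t\}\!\}$.
An object is called \emph{real} if it is defined over the real closed field under consideration.

\subsection{Recalls on stable maps}

Let $W$ be $\PP^r$ or $\PP^1\times\PP^r$, with $r\ge1$.
We consider stable maps of genus zero to $W$, of degree $2$ or bidegree $(1,2)$ respectively, with $J$ labelled marks.
Their moduli stack $\M$ is smooth and proper, and
\begin{equation}\label{eqn:dim}
\dim\M=3r-1+J\quad\text{for }\PP^r,\qquad\dim\M=3r+2+J\quad\text{for }\PP^1\times\PP^r.
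\end{equation}
The smoothing parameters of the nodes are part of a system of local coordinates, so that the maps with $\nu$ nodes form a smooth stratum of codimension $\nu$; see~\cite{FP}.
We write $\nu(f)$ for the number of nodes of the source of $f$.
A \emph{leaf} is a component with at most one node.

Fix a finite list of forms over $R$, each being a linear form on $\PP^r$ or a linear combination of $y_1^2,y_2^2$ on the factor $\PP^1$.
We always assume that all their coefficients are algebraically independent over $\QQ$.
A \emph{condition} requires a form from the list to vanish at a specified mark.
In a \emph{system of conditions}, each form is used at most once, while a mark may carry any number of conditions.

The forms are generic members of linear systems without base points.
By Bertini's theorem, they cut every stratum transversally.
Hence a map $f$ satisfying a system of $e$ conditions has
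\begin{equation}\label{eqn:ineq}
\nu(f)+e\le\dim\M.
\end{equation}
We call $f$ \emph{rigid} if equality holds and every leaf carries a mark.

\begin{lemma}\label{lem:rigid}
Let $f$ be rigid.
\begin{enumerate}
\item The smoothing parameters of the nodes and the local equations of the conditions form local coordinates on $\M$ at $f$.
In particular, $f$ is isolated among the maps in its stratum which satisfy the conditions.
\item The map $f$ lies in every dense open subset of its stratum defined over $\QQ$.
\item Every contracted component has exactly three special points, no component is a double cover of its image, and $f$ has no nontrivial automorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is the transversality just mentioned.
Assertion (2) holds because $e$ generic conditions cannot be satisfied on a variety over $\QQ$ of dimension less than $e$.

A contracted component with more than three special points has moduli.
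A double cover can be deformed while keeping the images of its special points.
Both are excluded by (1).
Finally, an automorphism preserves every leaf, hence every component and every special point.
It is then trivial on each component.
\end{proof}

\subsection{Lifting reality}\label{subsec:lift}

Let $f:C\to W$ be a stable map over $k\{\!\{t\}\!\}$, every leaf of which carries a mark, and let $f_0:C_0\to W$ be its limit over $k$.
We call a node of $C_0$ \emph{old} if it is the limit of a node of $C$, and \emph{new} otherwise.
Cutting $C_0$ at the new nodes decomposes it into \emph{pieces}.

Let $\LL=f^*\N\otimes\OO(\sum_pn_pp)$, where $\N$ is a line bundle on $W$ and $p$ runs over the marks.
Suppose that $\LL$ has a nowhere vanishing section $\sigma$ on $C$.
On the stable model, $\sigma$ is a rational section; let $\varphi(v)\in\QQ$ be its order along a component $v$ of $C_0$, normalized by $\val t=1$.
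The function $\varphi$ is constant on pieces.
For a mark $p$ with $n_p=0$ lying on $v$, we put $\varphi(p)=\varphi(v)$.
Using standard local trivializations on $W$ near $f_0(p)$, we regard $\sigma(p)$ and the values of forms at $p$ as scalars.
Then $\val\sigma(p)=\varphi(p)$.

Let a node of $C_0$ join components $v$ and $v'$, and let $w$ be the degree of $\LL$ on the side of $C_0$ containing $v$.
We call $|w|$ the \emph{weight} of the node.
Old nodes have weight zero.
For a new node with smoothing parameter $q$, restricting the divisor of $\sigma$ to this side yields
\begin{equation}\label{eqn:slope}
\varphi(v')-\varphi(v)=w\cdot\val q.
\end{equation}

\begin{lemma}\label{lem:lift}
Suppose that $f_0$ satisfies a system of $e$ conditions, and that $T$ is a set of marks on which $\varphi$ takes pairwise distinct values.
Assume that $n_p=0$ for all marks in $T$ or carrying a condition, and that
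\begin{equation}\label{eqn:count}
\nu(f)+|T|+e\ge\dim\M+1.
\end{equation}
\begin{enumerate}
\item Equality holds in \eqref{eqn:count}, the map $f_0$ is rigid, every piece contains exactly one mark of $T$, and every new node has nonzero weight.
\item Suppose moreover that $f_0$ is real, that all new nodes have weight $1$, and that $(f,\sigma)$ satisfies equations of the shape
\begin{align}
\sigma(p)&=t^{\varphi(p)}\,u(f(p))&&\text{for each }p\in T,\tag{A}\\
D(f(p))&=t^{c}\sigma(p)^{\kappa}\,u(f(p)),\quad c+\kappa\varphi(p)>0,&&\text{for each condition $D=0$ at }p.\tag{B}
\end{align}
Here $c$, the integer $\kappa$ and the function $u$ depend on the equation, and $u$ is defined over $R$ and regular at $f_0(p)$.
Then $(f,\sigma)$ is real.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The marks of $T$ lie on different pieces, so there are at least $|T|-1$ new nodes.
Hence $\nu(f_0)+e\ge\nu(f)+|T|-1+e\ge\dim\M$.
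By \eqref{eqn:ineq}, equality holds throughout, and there are exactly $|T|$ pieces.
A leaf of $C_0$ is either a piece or the limit of a whole leaf of $C$, so it carries a mark.
Adjacent pieces have different values of $\varphi$, which gives the last claim by \eqref{eqn:slope}.

(2) By Lemma~\ref{lem:rigid}, the deformations of $f_0$ which keep the old nodes are parametrized by the formal spectrum of $R[[q,d]]$.
Here $q$ is the tuple of smoothing parameters of the new nodes and $d$ is the tuple of the values $D(f(p))$.
The map $f$ corresponds to values of $q$ and $d$ of positive valuation.

Fix a base piece.
For a new node $\iota$, let $Z_\iota$ be the Cartier divisor on the universal curve which lies over $q_\iota=0$ and consists of the side away from the base piece.
Let $w_\iota=\pm1$ be the degree of $\LL$ on this side.
The bundle $\LL(\sum w_\iota Z_\iota)$ has degree zero on every component of $C_0$, so it is trivial.
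Comparing $\sigma$ with a generator defined over $R$, we get a scalar $\lambda$ such that
$$
\sigma(p)=\lambda\,U_p(q,d)\prod_\iota q_\iota^{-w_\iota}
$$
for all marks with $n_p=0$.
Here $U_p$ is a unit of $R[[q,d]]$ and $\iota$ runs over the new nodes separating $p$ from the base piece.

In (A), the function $u$ does not vanish at $f_0(p)$, since $\val\sigma(p)=\varphi(p)$.
Equation (A) on the base piece therefore expresses $\lambda$ as a power of $t$ times a unit of $R[[q,d]]$.
The quotient of the equations (A) on the two pieces adjacent to $\iota$ does the same for $q_\iota$, because $w_\iota=\pm1$.
Substituting these expressions in (B), we arrive at a system
$$
q_\iota=t^{a_\iota}\Phi_\iota(q,d),\qquad d_j=t^{b_j}\Psi_j(q,d),\qquad a_\iota,b_j>0,\quad\Phi_\iota,\Psi_j\in R[[q,d]].
$$
Its right-hand side is a contraction for the $t$-adic metric, so it has at most one solution of positive valuation.
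The conjugate of $(q,d)$ is also a solution.
Hence $q$ and $d$ are real, and so is~$\lambda$.
\end{proof}

\subsection{Reality of rigid maps}

Below, every coefficient is a real number times a monomial in the parameters $t$ adjoined so far.
We choose these real numbers algebraically independent over $\QQ$.
Setting all parameters equal to $1$ shows that the coefficients are then algebraically independent too.

\begin{proposition}\label{prop:Pr}
For any $r\ge1$ and $M\ge1$, there exist a real closed field and linear forms $g_1,\dots,g_M$ over it such that every rigid map to $\PP^r$ is real.
\end{proposition}

\begin{proof}
Let $r=1$ and take any real forms with independent coefficients.
By Lemma~\ref{lem:rigid}, a rigid map has two components mapping isomorphically onto $\PP^1$, and the other ones are contracted and have three special points.
Consider a connected component of a fiber which contains a special point.
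It must contain a mark with a condition, for otherwise its image could be moved.
Thus all special points have real images, and the map is real.

Let $r\ge2$, and let $g_i'(z_1,\dots,z_r)$ be suitable forms for $\PP^{r-1}$ over $R$.
Over $R\{\!\{t\}\!\}$, we put
$$
g_i=\gamma_it^{-i}z_0+g_i',\qquad\gamma_i\in\RR.
$$
Consider a rigid map to $\PP^r$.
By Lemma~\ref{lem:rigid}(2), it avoids the point $(1:0:\dots:0)$ and meets $z_0=0$ transversally at two non-special points $x,x'$.
Let $f$ be its projection to $\PP^{r-1}$, with $x,x'$ as additional marks.
We are in the setting of \S\ref{subsec:lift} with $\LL=f^*\OO(1)\otimes\OO(-x-x')$ and $\sigma=z_0$.

Let $p$ be a mark with some conditions, and let $i$ be the largest of their indices.
If $g_i'(f_0(p))\ne0$, then $\varphi(p)=i$.
In this case we put $p$ into $T$; the equation $g_i=0$ has shape (A), and the other equations at $p$ have shape (B).
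If $g_i'(f_0(p))=0$, then $\varphi(p)>i$ and all equations at $p$ have shape (B).
Each original condition thus gives either an element of $T$ or a condition on $f_0$.
By \eqref{eqn:dim}, inequality \eqref{eqn:count} holds.
So $f_0$ is rigid by Lemma~\ref{lem:lift}(1), and real by induction.

The weight of a node is at most $2$.
If it equals $2$, then one side of the node is contracted and contains both $x$ and $x'$.
Let $v$ be the component on which the paths from $x$ and from $x'$ to this node meet.
Each of the three special points of $v$ is $x$, $x'$ or a node of nonzero weight, and such a node is new.
Hence $v$ is a piece without a mark of $T$, a contradiction.
All new nodes have therefore weight $1$, and Lemma~\ref{lem:lift}(2) applies.
\end{proof}

\begin{remark}
For smooth conics, Proposition~\ref{prop:Pr} is the theorem of~\cite{BP}.
We have included the proof because we need one list of forms which serves for all strata and all systems of conditions.
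\end{remark}

\begin{proposition}\label{prop:product}
For any $r\ge1$ and $M\ge1$, there exist a real closed field, linear forms $g_1,\dots,g_M$ on $\PP^r$ and linear combinations $H_1,\dots,H_M$ of $y_1^2,y_2^2$ over it such that every rigid map to $\PP^1\times\PP^r$ is real.
\end{proposition}

\begin{proof}
Take $R$ and the $g_i$ from Proposition~\ref{prop:Pr}, and put
$$
H_i=\gamma_i\bigl(y_1^2-\rho_i^2t^{2i}y_2^2\bigr)
$$
with new real constants $\gamma_i,\rho_i$.
On the source of a rigid map, the function $\sigma=y_1/y_2$ has one zero $x$ and one pole $x'$, which are non-special by Lemma~\ref{lem:rigid}(2).
Let $f$ be the projection of this map to $\PP^r$, with $x,x'$ as additional marks.
It is stable, and $\sigma$ trivializes $\LL=\OO(x'-x)$.

The forms $H_i$ have pairwise disjoint zeros, so a mark carries at most one of them.
Let $T$ be the set of marks which carry one.
The equation $H_i=0$ at $p$ reads $\sigma(p)=\pm\rho_it^i$ and has shape (A).
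The equations $g_i=0$ have shape (B) with $u=0$.
Again \eqref{eqn:count} follows from \eqref{eqn:dim}.
By Lemma~\ref{lem:lift}(1) and Proposition~\ref{prop:Pr}, the limit $f_0$ is real.
The weights are at most $1$ for this bundle $\LL$, and we conclude by Lemma~\ref{lem:lift}(2).
\end{proof}

\section{Conics tangent to two hyperplanes}\label{sec:two}

\begin{theorem}\label{thm:two}
The problem of conics in $\PP^n$ tangent to two hyperplanes and meeting $3n-3$ subspaces of codimension two is fully real.
\end{theorem}

\begin{proof}
Let $x_1=0$ and $x_2=0$ be the two hyperplanes.
For $n=2$, take three general real points with $x_1x_2>0$.
The four solutions are the conics $x_1x_2=l^2$, where $l$ is a linear form with values $\pm\sqrt{x_1x_2}$ at these points, and they are real.

Let $n\ge3$.
Put $r=n-2$ and $a=3n-3$, and denote the remaining coordinates by $z=(z_0,\dots,z_r)$.
Apply Proposition~\ref{prop:product} with $M=2a$.
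We call its field $R$, its linear forms $g_i,h_i$ and its binary forms $G_i,H_i$, where $1\le i\le a$.
Through $x_j=y_j^2$, we regard $G_i$ and $H_i$ as linear forms in $x_1,x_2$.
Over $R\{\!\{t\}\!\}$, we define the subspaces
$$
L_i:\qquad H_i+t^ih_i=0,\qquad g_i+t^iG_i=0.
$$
Their coefficients are algebraically independent, so the configuration is general.
By Section~\ref{sec:basic}, it suffices to show that every solution $C$ is real.

The conic $C$ has a parametrization $(y_1^2:y_2^2:z_0:\dots:z_r)$ with linear forms $y_j$ and quadratic forms $z_j$.
Such parametrizations form an irreducible variety.
By genericity of the $L_i$, the forms $y_1,y_2$ are therefore independent, the $z_j$ have no common zero, and the points $p_i=C\cap L_i$ are distinct.
We obtain a stable map
$$
f=(y,z):C\longrightarrow\PP^1\times\PP^r
$$
of bidegree $(1,2)$ with marks $p_1,\dots,p_a$.
The embedding of $C$ in $\PP^n$ is recovered as $(\sigma y_1^2:\sigma y_2^2:z)$ from $f$ and a nowhere vanishing section $\sigma$ of $\LL=f^*\OO(-2,1)$.
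At $p_i$, we have
\begin{equation}\label{eqn:L}
\sigma H_i(y)+t^ih_i(z)=0,\qquad g_i(z)+t^i\sigma G_i(y)=0.
\end{equation}
We shall apply Lemma~\ref{lem:lift}.
Note that $\nu(f)=0$ and $\dim\M=2a-1$.

\subsubsection*{The limit is rigid}
Consider the first equation of \eqref{eqn:L}.
If $\varphi(p_i)<i$, it has shape (B) and imposes the condition $H_i=0$ on $f_0$.
If $\varphi(p_i)>i$, it has shape (B) and imposes $h_i=0$.
If $\varphi(p_i)=i$, then either both $H_i$ and $h_i$ vanish at $f_0(p_i)$, which gives two conditions, or neither does.
In the last case the equation has shape (A), and we put $p_i$ into $T$.

Similarly, the second equation imposes $g_i=0$ if $\varphi(p_i)>-i$, and $G_i=0$ if $\varphi(p_i)<-i$.
If $\varphi(p_i)=-i$, it either imposes both conditions or has shape (A), in which case we put $p_i$ into~$T$.

The values $\pm i$ taken by $\varphi$ on $T$ are pairwise distinct.
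Each of the $2a$ equations contributes at least $1$ to $|T|+e$, so \eqref{eqn:count} holds.
By Lemma~\ref{lem:lift}(1), no equation contributes two conditions and $f_0$ is rigid.
Hence $f_0$ is real, by Proposition~\ref{prop:product}.

\subsubsection*{All nodes have weight $1$}
All nodes are new, so every component $v$ of $C_0$ contains exactly one mark $p_i\in T$.
This mark carries exactly one condition, namely $g_i(z)=0$ if $\varphi(v)>0$ and $H_i(y)=0$ if $\varphi(v)<0$.
If $v$ is not contracted, the projection involved in this condition cannot be constant on $v$: otherwise $p_i$ could slide along $v$, contrary to Lemma~\ref{lem:rigid}(1).
Consequently,
\begin{equation}\label{eqn:signs}
\varphi(v)<0\ \text{ in bidegree }(1,0),\qquad\varphi(v)>0\ \text{ in bidegrees }(0,1)\text{ and }(0,2).
\end{equation}

Let $v_0$ be the component on which $y$ is not constant.
For any node, the side not containing $v_0$ has some bidegree $(0,w)$, and $w$ is the degree of $\LL$ on this side.
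By \eqref{eqn:slope}, $\varphi$ attains its maximum at $v_0$.
Suppose that $w=2$ for some node.
Then $v_0$ has bidegree $(1,0)$, and some other component $v_1$ has bidegree $(0,1)$ or $(0,2)$.
By \eqref{eqn:signs}, we get $\varphi(v_0)<0<\varphi(v_1)$, a contradiction.
The case $w=0$ is excluded by Lemma~\ref{lem:lift}(1).

\medskip
Lemma~\ref{lem:lift}(2) now shows that $(f,\sigma)$ is real, and hence so is $C$.
\end{proof}

\begin{remark}
The proof uses $b=2$ in two ways.
For $b=1$, the square root of the equation of the hyperplane does not parametrize the conic.
For $b\ge3$, the forms $H_i$ become diagonal quadrics in $b$ variables, which no longer split into linear factors.
Equations (A) then involve square roots of quantities whose signs we are unable to control.
\end{remark}

\begin{question}
Let $n\ge3$. Can all $N_n(b)$ conics be real for $b=1$ and for $3\le b\le n$?
\end{question}

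\section{Examples}\label{sec:examples}

\subsection{Plane conics}
For $n=2$, Corollary~\ref{cor:many} gives the familiar numbers $4$, $2$, $1$ for $b=3,4,5$.
Theorem~\ref{thm:simplex} also shows that the $dd'(2d-1)(2d'-1)$ conics tangent to three lines and to two curves of degrees $d,d'$ can all be real.
For $d=d'=2$, there are $36$ of them.

\subsection{Space conics}
For $n=3$ and $b=0,\dots,8$, the characteristic numbers are~\cite{schubert}
$$
92,\quad116,\quad128,\quad104,\quad64,\quad32,\quad16,\quad8,\quad4.
$$
The first one is attained over $\RR$ by~\cite{BP}, the third one by Theorem~\ref{thm:two}, and the last five by Corollary~\ref{cor:many}.
The numbers $116$ and $104$ are not covered by our results.

\subsection{Tangency to quadrics}
A quadric has $\delta=12$.
By Theorem~\ref{thm:simplex}, there exist four real planes and four real quadric surfaces in $\PP^3$ such that all $2^{-3}\cdot2\cdot12^4=5184$ conics tangent to them are real.
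In $\PP^4$, five hyperplanes and six quadrics can be touched by $2^{-4}\cdot5\cdot12^6=933120$ real conics.

\begin{thebibliography}{99}

\bibitem{BCR}
J.~Bochnak, M.~Coste, M.-F.~Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem{BM}
E.~Brugall\'e, G.~Mikhalkin, \emph{Enumeration of curves via floor diagrams}, C. R. Math. Acad. Sci. Paris \textbf{345} (2007), 329--334.

\bibitem{BP}
E.~Brugall\'e, N.~Puignau, \emph{Enumeration of real conics and maximal configurations}, J. Eur. Math. Soc. \textbf{15} (2013), 2139--2164; arXiv:1102.1834.

\bibitem{BFS}
T.~Brysiewicz, C.~Fevola, B.~Sturmfels, \emph{Tangent quadrics in real 3-space}, Le Matematiche \textbf{76} (2021); arXiv:2010.10879.

\bibitem{fulton}
W.~Fulton, \emph{Introduction to intersection theory in algebraic geometry}, CBMS Regional Conf. Ser. in Math. \textbf{54}, Amer. Math. Soc., 1984.

\bibitem{FP}
W.~Fulton, R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 45--96.

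\bibitem{RTV}
F.~Ronga, A.~Tognoli, Th.~Vust, \emph{The number of conics tangent to five given conics: the real case}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 391--421.

\bibitem{schubert}
H.~Schubert, \emph{Kalk\"ul der abz\"ahlenden Geometrie}, Teubner, Leipzig, 1879.

\bibitem{sottile:var}
F.~Sottile, \emph{Enumerative geometry for real varieties}, Algebraic geometry (Santa Cruz, 1995), Proc. Sympos. Pure Math. \textbf{62}, Part 1, Amer. Math. Soc., 1997, 435--447.

\bibitem{sottile:special}
F.~Sottile, \emph{The special Schubert calculus is real}, Electron. Res. Announc. Amer. Math. Soc. \textbf{5} (1999), 35--39.

\bibitem{sottile:flag}
F.~Sottile, \emph{Some real and unreal enumerative geometry for flag manifolds}, Michigan Math. J. \textbf{48} (2000), 573--592.

\bibitem{ST}
F.~Sottile, T.~Theobald, \emph{Real $k$-flats tangent to quadrics in $\RR^n$}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2835--2844.

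\bibitem{vakil:curves}
R.~Vakil, \emph{The enumerative geometry of rational and elliptic curves in projective space}, J. Reine Angew. Math. \textbf{529} (2000), 101--153.

\bibitem{vakil:schubert}
R.~Vakil, \emph{Schubert induction}, Ann. of Math. (2) \textbf{164} (2006), 489--512.

\end{thebibliography}

\end{document}
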